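\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Ig}{\mathrm{Ig}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\ssg}{\mathrm{ss}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\Xb}{\overline{\X}}
\newcommand{\Yb}{\overline{\Y}}
\newcommand{\Fb}{\overline{\F}}
\newcommand{\uo}{\underline{\omega}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

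\title[Ordinary $\Lambda$-adic de Rham cohomology]{A short proof of freeness and control for ordinary $\Lambda$-adic de Rham cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cais proved that the ordinary part of the integral de Rham cohomology of the tower $X_1(Np^r)$, and each graded piece of its Hodge filtration, is finite free over the Iwasawa algebra and specializes correctly to every finite level. We give a shorter proof. We let $U_p$ act on differentials on the Katz--Mazur special fiber with arbitrary poles at the supersingular points. A congruence relation and one residue identity show that iterating $U_p$ moves every such differential into the dualizing sheaf. The ordinary part is therefore a direct summand of the module of differentials on an \'etale Galois cover of affine curves. There, freeness and control follow from the existence of a function of trace one.
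\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Hida \cite{Hida} showed that the ordinary parts of the $p$-adic \'etale cohomology groups of the curves $X_1(Np^r)$ are the specializations of one finite free module over the Iwasawa algebra. Mazur--Wiles \cite{MW} and Tilouine \cite{Til} explained the local structure of this module at $p$ in terms of Igusa curves. Ohta \cite{Ohta} constructed a counterpart in Hodge cohomology and deduced its freeness from Hida's results. Cais \cite{Cais} then constructed a counterpart in de Rham cohomology, and proved freeness and control for it without using Hida's theorem.

Two other geometric treatments of Hida theory are close to this one. Wake \cite{Wake} reproves results of Hida and Ohta using the $p$-adic \'etale cohomology of the special fibers. Boxer and Pilloni \cite{BP} interpolate coherent cohomology in degrees $0$ and $1$, with a control theorem at level $N$ and varying weight. For the de Rham lattices at level $Np^r$, the only proof we know is that of Cais.

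His proof computes $U_p$ and $U_p^*$ on every component of the special fiber. It uses the resulting formulas to extend an ordinary differential from one component to all the others, and checks the extension by summing residues. Freeness then comes from Nakajima's equivariant Deuring--Shafarevich theorem \cite{Nak}, and control from a descent argument for Picard schemes of totally ramified covers. We show that these steps become unnecessary if one removes the supersingular points before taking ordinary parts.

\subsection{Results}\label{results}

As in \cite[\S1.2]{Cais}, fix a prime $p>2$ and an integer $N\ge4$ prime to $p$. For $r\ge1$ put
\[
R_r=\Z_p[\mu_{p^r}],\qquad \Delta_r=1+p^r\Z_p,\qquad G_r=\Delta_1/\Delta_r.
\]
Let $R_\infty=\bigcup_r R_r$, $\Lambda_{R_\infty}=\varprojlim_r R_\infty[G_r]$ and $\Gamma=\Gal(\Q_p(\mu_{p^\infty})/\Q_p)$.

Let $\X_r$ be the Katz--Mazur model of $X_1(Np^r)$ over $R_r$, with relative dualizing sheaf $\omega$. The first hypercohomology group $H^1(\X_r/R_r)$ of $\mathrm{d}\colon\OO\to\omega$ lies in an exact sequence of finite free $R_r$-modules
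\begin{equation}\label{hodge}
0\to H^0(\X_r,\omega)\to H^1(\X_r/R_r)\to H^1(\X_r,\OO)\to0 .
\end{equation}
It carries a semilinear action of $\Gamma$ and a commuting linear action of the $\Z_p$-algebra $\HH_r^*$ of adjoint Hecke operators. The group $G_r$ acts through the adjoint diamond operators.

Tensor \eqref{hodge} with $R_\infty$ and take the inverse limit along the traces $\rho_*$ of the degeneracy maps $\rho\colon\tau\mapsto\tau$. Call the three limits $H^0(\omega)$, $H^1_{\dR}$ and $H^1(\OO)$. Let $e^*=\lim_n (U_p^*)^{n!}$ be the ordinary idempotent of $\HH^*=\varprojlim_r\HH_r^*$. We prove the main theorem of \cite{Cais}, which appears there as Theorems 1.2.1 and 3.2.3.

\begin{theorem}[Cais]\label{main}
Put $d=\sum_{k=3}^{p+1}\dim_{\F_p}S_k(\Gamma_1(N);\F_p)^{\ord}$. Then
\begin{equation}\label{limit}
0\to e^*H^0(\omega)\to e^*H^1_{\dR}\to e^*H^1(\OO)\to0
\end{equation}
is an exact sequence of free $\Lambda_{R_\infty}$-modules of ranks $d$, $2d$, $d$, with semilinear $\Gamma$-action and commuting linear $\HH^*$-action. For every $r\ge1$, the natural projections identify its base change along $\Lambda_{R_\infty}\to R_\infty[G_r]$ with the $e^*$-part of \eqref{hodge} tensored with $R_\infty$, equivariantly for $\Gamma$ and $\HH^*$.
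\end{theorem}

\subsection{Overview of the article}

Nakayama's lemma, duality and the Atkin--Lehner automorphism reduce the theorem to a study of the $U_p$-ordinary part of the finite group $M_r=H^0(\Xb_r,\omega)$, where $\Xb_r$ is the special fiber. We compare $M_r$ with two infinite-dimensional spaces:
\[
M_r\ \hookrightarrow\ D_r\ \twoheadrightarrow\ \Omega_r .
\]
Here $D_r$ consists of all differentials on the complement of the supersingular points in $\Xb_r$. The space $\Omega_r$ consists of the differentials on one connected component of that complement, an affine Igusa curve.

The affine Igusa curves form an \'etale tower, so $\Omega_r$ is projective over $\F_p[G_r]$ and the trace maps are surjective. Both properties pass to ordinary parts, which are direct summands (\S\ref{igusa}).

In \S\ref{structure} we show that both arrows are bijective on ordinary parts. The kernel of the second is killed by $U_p^r$, and on $D_r$ one has
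\[
U_p^{r+1}=V\,U_p^{r},
\]
with $V$ the Cartier operator. Thus iterating $U_p$ makes all poles simple. Moreover, $U_p$ multiplies the sum of the residues at a supersingular point by its degree $p$, which is zero in $\F_p$. A differential with simple poles and vanishing residue sums lies in $M_r$, and this handles the first arrow.

Section \ref{lambda} passes to the limit. The appendices recall how the objects in the theorem are defined, and state what we use from \cite{CaisLat} and \cite{KM}. No result of \cite{Cais} is used, nor any theorem of Hida, Ohta or Nakajima.

\subsection{Notation}

Throughout, $r\ge1$. Every $R_r$ has residue field $\F_p$, and a bar over a scheme denotes its special fiber. We use the same letter for a morphism and its reduction. We write $F$ for absolute Frobenius, $F_E$ for the relative Frobenius of an elliptic curve $E$, and $\ssg$ for the reduced supersingular locus. We put $e=\lim_n U_p^{n!}$. Twisting a $G_r$-action by $g\mapsto g^{-1}$ does not affect freeness, so in proving freeness we need not distinguish diamond operators from their adjoints. Numbered references to \cite{Cais} follow its arXiv version dated June 2016.

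\subsection{Acknowledgements}

The reduction to characteristic $p$, the use of Rosenlicht's theorem, and the statements of Propositions \ref{igfree} and \ref{restrict} are due to Cais. That $U_p$ contracts the special fiber onto one component goes back to Mazur--Wiles and was made explicit by Ulmer \cite{Ulmer}. Our Lemma \ref{congruence} is the qualitative content of \cite[Corollary 2.3.3]{Cais}. Applying the ordinary projector to all sections over an affine ordinary locus, on which $U_p$ improves poles, is a standard method of Hida theory; we follow the formulation in \cite{BP}. Lemma \ref{serre} is due to Serre (see \cite[\S5]{Gross}), and the averaging argument in Proposition \ref{igfree} is Higman's projectivity criterion \cite{Hig}. Our contribution is to apply this method to the whole ordinary locus of $\Xb_r$, by means of Lemma \ref{absorb}.

\section{Ordinary differentials in characteristic \texorpdfstring{$p$}{p}}

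\subsection{Residues and the Cartier operator}\label{cartier}

In this section a \emph{curve} is a reduced proper $\F_p$-scheme of pure dimension one. Meromorphic differentials on a curve $C$, and their poles, are by definition those on its normalization. For $x\in C(\Fb_p)$, let $\Res_x\eta$ be the sum of the residues of $\eta$ at the geometric points of the normalization above $x$.

We use three standard facts. References are \cite[\S\S16--17]{Kunz} for traces, \cite[\S10]{Serre} for the Cartier operator, and \cite[Theorem 5.2.3]{Conrad} for (c).

\begin{enumerate}
\item[(a)] A finite morphism of curves $f\colon C'\to C$, separable or not, has a pullback $f^*$ and a trace $f_*$ on meromorphic differentials. Neither creates poles. The composite $f_*f^*$ is multiplication by the degree, $f^*\eta$ vanishes on any component where $f$ is inseparable, and
\begin{equation}\label{restrace}
\Res_x f_*\eta=\sum_{f(z)=x}\Res_z\eta .
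\end{equation}

\item[(b)] The trace $V=F_*$ is the Cartier operator. It commutes with every $f^*$ and $f_*$. In terms of a local parameter $t$ at a closed point,
\begin{equation}\label{Vlocal}
V\Big(\sum_n c_nt^n\frac{\mathrm{d}t}{t}\Big)=\sum_n c_{pn}^{1/p}\,t^n\frac{\mathrm{d}t}{t}.
\end{equation}
In particular, for any $\eta$ the poles of $V^n\eta$ are at most simple when $n$ is large.

\item[(c)] (Rosenlicht.) The global sections of the dualizing sheaf of $C$ are the meromorphic differentials $\eta$ with $\Res_x(h\eta)=0$ for all $x\in C(\Fb_p)$ and all $h$ in the local ring of $C_{\Fb_p}$ at $x$. If the poles of $\eta$ are at most simple, then $\Res_x(h\eta)=h(x)\Res_x\eta$, so the condition at $x$ is just $\Res_x\eta=0$.
\end{enumerate}

Call an endomorphism $T$ of an $\F_p$-vector space $D$ \emph{locally finite} if every orbit $\{T^nv\}_{n\ge0}$ is finite. Then $T^{n!}v$ is eventually constant, and $\lim_n T^{n!}$ projects $D$ onto the subspace $D^{\ord}$ of $T$-periodic vectors. This projector commutes with all $T$-equivariant maps. Hence $D^{\ord}$ is a functorial direct summand on which $T$ is bijective, and $D\mapsto D^{\ord}$ is exact.

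\subsection{The affine Igusa tower}\label{igusa}

Let $\Ig_r$ be the complete Igusa curve of level $p^r$ and tame level $N$, and $\rho\colon\Ig_{r+1}\to\Ig_r$ the natural map (Appendix \ref{models}). The curves $I_r=\Ig_r\smallsetminus\ssg$ are affine, and for $1\le s\le r$ the map $I_r\to I_s$ is finite \'etale and Galois with group $\Delta_s/\Delta_r$.

Put $\Omega_r=H^0(I_r,\Omega^1)$. By \eqref{Vlocal}, every $V$-orbit in $\Omega_r$ eventually stays in the finite set $H^0(\Ig_r,\Omega^1(\ssg))$. So $V$ is locally finite, and we may define
\[
W_r=\Omega_r^{\ord}=H^0(\Ig_r,\Omega^1(\ssg))^{\ord}.
\]

\begin{proposition}\label{igfree}
The $\F_p[G_r]$-module $W_r$ is free of rank $d$. The map $\rho^*\colon W_r\to W_{r+1}$ is injective, and $\rho_*\colon W_{r+1}\to W_r$ is surjective.
\end{proposition}

The value of the rank comes from a classical computation, which we include.

\begin{lemma}[Serre]\label{serre}
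There is an isomorphism
\[
H^0(\Ig_1,\Omega^1(\ssg))\simeq\bigoplus_{k=3}^{p+1}S_k(\Gamma_1(N);\F_p)
\]
carrying $V$ to $U_p$. Hence $\dim_{\F_p}W_1=d$.
\end{lemma}

\begin{proof}
Let $\uo$ be the Hodge bundle on $Y=Y_1(N)_{\F_p}$. Kodaira--Spencer identifies $\uo^2$ with $\Omega^1_Y$, and the square of the canonical differential of the Tate curve with $\mathrm{d}q/q$. The Hasse invariant $A$ has divisor $\ssg$, and its $q$-expansions are all $1$. Over $Y$, the curve $\Ig_1$ is the Kummer cover obtained by adjoining a section $a$ of $\uo$ with $a^{p-1}=A$. (See \cite[\S\S10.13, 12.4, 12.8]{KM}.)

A meromorphic differential on $\Ig_1$ can therefore be written uniquely as $\sum_{k=3}^{p+1}a^{2-k}f_k$, with $f_k$ a meromorphic section of $\uo^{k-2}\otimes\Omega^1_Y\simeq\uo^k$ on $Y$. The summands are its eigencomponents under $\F_p^\times$, so we may examine them one at a time.

Above an ordinary point of $Y$, the differential $a^{2-k}f_k$ is regular if and only if $f_k$ is. At a cusp its expansion is a nonzero constant times $f_k(q)\,\mathrm{d}q/q$. Since the parameter $q^{1/N}$ is tamely ramified over the cusp, the differential is regular there if and only if $f_k(q)$ involves only positive powers of $q$. Above a supersingular point where $f_k$ has order $m$, its order is
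\[
(p-1)m+(p-2)-(k-2).
\]
For $3\le k\le p+1$, this is at least $-1$ if and only if $m\ge0$. These conditions together say that $f_k$ is a cusp form. Finally, \eqref{Vlocal} at the cusp $\infty$ shows that $V$ acts on $f_k$ by $\sum c_nq^n\mapsto\sum c_{pn}q^n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{igfree}]
As $I_r\to I_1$ is an \'etale Galois cover of affine curves, we have $\Omega_r^{G_r}=\Omega_1$, and there is a function $h\in\OO(I_r)$ with $\sum_{g\in G_r}g(h)=1$. Let $G_r$ act on $\F_p[G_r]\otimes_{\F_p}\Omega_r$ through the first factor. The map $g\otimes\eta\mapsto g(\eta)$ from this free module to $\Omega_r$ has the equivariant section
\[
\eta\longmapsto\sum_{g\in G_r}g\otimes h\cdot g^{-1}(\eta).
\]
So $\Omega_r$ is projective, and so is its finite direct summand $W_r$. Since $\F_p[G_r]$ is local, $W_r$ is free. Its rank is $\dim W_r^{G_r}=\dim W_1=d$.

Similarly, choose $h'\in\OO(I_{r+1})$ of trace $1$ over $I_r$. Then $\rho_*(h'\rho^*\eta)=\eta$ for all $\eta\in\Omega_r$. Thus $\rho^*\colon\Omega_r\to\Omega_{r+1}$ is injective and $\rho_*\colon\Omega_{r+1}\to\Omega_r$ is surjective. Both commute with $V$, so the same holds on ordinary parts.
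\end{proof}

\subsection{The ordinary part of \texorpdfstring{$H^0(\Xb_r,\omega)$}{H0(Xr,omega)}}\label{structure}

Away from the cusps, $\X_r$ carries a cyclic isogeny $\phi$ of degree $p^r$. We say that a component of $\Xb_r$ has \emph{type} $b\in\{0,\dots,r\}$ if $\phi$ has separable degree $p^b$ at its generic point. The only component of type $0$ is $\Ig_r$, and $\Xb_r$ is smooth outside $\ssg$ (Appendix \ref{models}). Put
\[
M_r=H^0(\Xb_r,\omega)\ \subseteq\ D_r=H^0(\Xb_r\smallsetminus\ssg,\Omega^1).
\]
For $\eta\in D_r$, let $\eta_b$ be its restriction to the components of type $b$. Thus $\eta_0\in\Omega_r$.

\begin{proposition}\label{restrict}
The map $\eta\mapsto\eta_0$ is a $G_r$-equivariant isomorphism $eM_r\simeq W_r$.
\end{proposition}

To prove this we extend $U_p$ to $D_r$. Let $\pi\colon\X_{r+1}\to\Y=\X_{r+1}/\Delta_r$ be the quotient by the diamond operators in $\Delta_r$. The degeneracy maps of Appendix \ref{models} factor as
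\[
\sigma=\pi_1\pi,\qquad\rho=\pi_2\pi,\qquad\text{with }\ \pi_1,\pi_2\colon\Y\to\X_r\otimes_{R_r}R_{r+1}.
\]
The generic fiber of $\Y$ is the modular curve for $\Gamma_1(Np^r)\cap\Gamma_0(p^{r+1})$. There $\pi_1$ and $\pi_2$ have degree $p$, and $U_p=\pi_{1*}\pi_2^*$ and $U_p^*=\pi_{2*}\pi_1^*$.

The special fiber $\Yb$ is reduced. Indeed, if $B$ is the ring of a $\Delta_r$-stable affine open of $\X_{r+1}$ and $\varpi$ is a uniformizer of $R_{r+1}$, then $B^{\Delta_r}/\varpi$ embeds in the reduced ring $B/\varpi$. The components of $\Yb$ are the $\Delta_r$-orbits of components of $\Xb_{r+1}$, so each has a type in $\{0,\dots,r+1\}$.

\begin{lemma}\label{geometry}
On special fibers the following hold.
\begin{enumerate}
\item The maps $\pi_1$ and $\pi_2$ are bijective on supersingular $\Fb_p$-points.
\item The maps $\sigma$ and $\pi_1$ send type $b$ to type $\min(b,r)$. The maps $\rho$ and $\pi_2$ send type $b$ to type $\max(b-1,0)$.
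\item In type $0$, we have $\sigma=F\rho$ and $\pi_1=F\pi_2$, and $\pi_2$ is birational onto $\Ig_r$.
\item In type $r+1$, the map $\pi_2$ is inseparable.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the formulas \eqref{maps} and the relations \eqref{wrel}.

(1) A supersingular elliptic curve over $\Fb_p$ has just one subgroup scheme of each $p$-power order, and no point of order $p$. So a supersingular point $(\phi\colon E\to E',P,Q;\alpha)$ is determined by $(E,\alpha)$. The surjective map $\rho$ is therefore bijective on these points, and so is $\sigma=w\rho w^{-1}$. Since $\pi$ is surjective, the claim follows.

(2) For an ordinary elliptic curve, the standard factorization of $\phi$ has its inseparable steps first and its $b$ \'etale steps last. The map $\sigma$ deletes the first step, and $\rho$ deletes the last.

(3) On $\Ig_{r+1}$, the map $\rho$ sends $(E,Q;\alpha)$ to $(E,Q';\alpha)$, where $Q'$ is the image of $Q$ under Verschiebung. The map $\sigma$ sends it to $(E^{(p)},pQ;p^{-1}F_E\alpha)$. Here $pQ=(Q')^{(p)}$, and $p^{-1}F_E\alpha=\alpha^{(p)}$ because Frobenius is multiplication by $p$ on $\mu_N$. So $\sigma=F\rho$, and hence $\pi_1=F\pi_2$ on $Z=\pi(\Ig_{r+1})$. Birationality follows from the inclusions of function fields
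\[
\F_p(\Ig_r)\subseteq\F_p(Z)\subseteq\F_p(\Ig_{r+1})^{\Delta_r}=\F_p(\Ig_r).
\]

(4) The automorphism $w$ descends to $\Y$. It replaces $\phi$ by its dual, so it exchanges types $r+1$ and $0$. Now use $\pi_2=w^{-1}\pi_1w$ and (3).
\end{proof}

Define $U=\pi_{1*}\pi_2^*$ on the meromorphic differentials of $\Xb_r$. It commutes with $V$, and it preserves $D_r$ because supersingularity is invariant under isogeny. By Appendix \ref{lattices}, its restriction to $M_r$ is the reduction of $U_p$.

\begin{lemma}\label{congruence}
For $\eta\in D_r$ we have $(U\eta)_0=V\eta_0$. If $\eta_0=0$, then $U^r\eta=0$. Consequently $U^{r+1}=VU^r$ on $D_r$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{geometry}. Only the component of $\Yb$ of type $0$ contributes to $(U\eta)_0$, and it gives $F_*\eta_0=V\eta_0$. In type $r+1$ we have $\pi_2^*\eta=0$. So for $1\le b\le r$ only the components of type $b$ contribute to $(U\eta)_b$, and their contribution depends only on $\eta_{b-1}$.

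Thus if $\eta$ vanishes in all types $\le b$, where $b\ge0$, then $U\eta$ vanishes in all types $\le b+1$. This gives the second assertion. The third follows by applying the second to $(U-V)\eta$.
\end{proof}

\begin{lemma}\label{absorb}
For every $\eta\in D_r$, we have $U^n\eta\in M_r$ for all large $n$.
\end{lemma}

\begin{proof}
Let $x$ be a supersingular $\Fb_p$-point of $\Xb_r$, and let $z$ be the unique point of $\Yb$ with $\pi_1(z)=x$. By Lemma \ref{geometry}(1), $z$ is also the only point in its $\pi_2$-fiber. So for any $\xi\in D_r$, two applications of \eqref{restrace} give
\[
\Res_x U\xi=\Res_z\pi_2^*\xi=\Res_{\pi_2(z)}\pi_{2*}\pi_2^*\xi=\Res_{\pi_2(z)}(p\,\xi)=0 .
\]
For large $n$, the differential $U^n\eta=V^{n-r}U^r\eta$ has at most simple poles, all of them supersingular. It lies in the image of $U$, so its residue sums vanish. By \S\ref{cartier}(c) it lies in $M_r$.
\end{proof}

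\begin{proof}[Proof of Proposition \ref{restrict}]
Since $M_r$ is finite, Lemma \ref{absorb} shows that $U$ is locally finite on $D_r$ and that all its periodic vectors lie in $M_r$. Hence $D_r^{\ord}=eM_r$. The $G_r$-equivariant restriction map $D_r\to\Omega_r$ is surjective, because $I_r$ is a connected component of $\Xb_r\smallsetminus\ssg$. By Lemma \ref{congruence} it carries $U$ to $V$, and $U$ is nilpotent on its kernel. Taking ordinary parts gives $D_r^{\ord}\simeq W_r$.
\end{proof}

\begin{corollary}\label{modp}
After applying $e^*$ and $\otimes_{R_r}\F_p$, the terms of \eqref{hodge} are free over $\F_p[G_r]$ of ranks $d$, $2d$, $d$. On each of them, $\rho_*$ maps level $r+1$ onto level $r$.
\end{corollary}

\begin{proof}
Lemma \ref{geometry}(2),(3) gives
\[
(\rho^*\eta)_0=\rho^*(\eta_0)\quad(\eta\in M_r),\qquad(\sigma_*\xi)_0=V\rho_*(\xi_0)\quad(\xi\in M_{r+1}).
\]

By duality, the third term is the dual of $eM_r\simeq W_r$, and $\rho_*$ is the transpose of $\rho^*\colon W_r\to W_{r+1}$. The dual of a finite free $\F_p[G_r]$-module is free of the same rank. So Proposition \ref{igfree} proves both claims for this term.

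The first term is $e^*M_r$. By \eqref{wrel}, the operator $w_*^{-1}U_pw_*$ is the product of $U_p^*$ with pullback by $\langle p\rangle_N$, which has finite order and commutes with $U_p^*$. Hence $w_*$ is an isomorphism $e^*M_r\simeq eM_r$. Again by \eqref{wrel}, it inverts the $G_r$-action and carries $\rho_*$ to $\sigma_*$. The first terms and their transition maps are thus identified with $V\rho_*\colon W_{r+1}\to W_r$. As $V$ is bijective on $W_r$, Proposition \ref{igfree} proves both claims here too.

Freeness and surjectivity pass to extensions, so they hold for the middle term.
\end{proof}

\section{Ordinary \texorpdfstring{$\Lambda$}{Lambda}-adic de Rham cohomology}\label{lambda}

\subsection{Bases in a tower}

It remains to lift Corollary \ref{modp} to characteristic zero.

\begin{lemma}\label{tower}
For $r\ge1$, let $L_r$ be an $R_r[G_r]$-module that is finite free over $R_r$, and let $L_{r+1}\to L_r\otimes_{R_r}R_{r+1}$ be $R_{r+1}[G_{r+1}]$-linear. Suppose that every $L_r\otimes_{R_r}\F_p$ is free of rank $n$ over $\F_p[G_r]$, and that the maps between these reductions are surjective. Then the inverse system of $\Lambda_{R_\infty}$-modules $(L_r\otimes_{R_r}R_\infty)_r$ is isomorphic to $(R_\infty[G_r]^n)_r$ with its natural projections.
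\end{lemma}

\begin{proof}
The ring $A_r=R_r[G_r]$ is local with residue field $\F_p$, and $L_r\otimes_{A_r}\F_p$ has dimension $n$. By Nakayama's lemma, any lift of a basis of this space defines a surjection $A_r^n\to L_r$. It is an isomorphism, since both sides are $R_r$-free of rank $n|G_r|$.

The transition maps are surjective, also by Nakayama's lemma. They therefore induce isomorphisms between the $n$-dimensional spaces $L_r\otimes_{A_r}\F_p$. So a basis of $L_r$, viewed in $L_r\otimes_{R_r}R_{r+1}$, lifts to $L_{r+1}$, and any lift is a basis. Start with a basis of $L_1$ and lift it repeatedly.
\end{proof}

\subsection{Freeness and control}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{modp}, Lemma \ref{tower} applies to the $e^*$-parts of the three terms of \eqref{hodge}, with $n=d$, $2d$, $d$. The idempotent $e^*$ commutes with inverse limits. Hence each term of \eqref{limit} is isomorphic to $\Lambda_{R_\infty}^n$, in such a way that its projection to level $r$ is the natural map to $R_\infty[G_r]^n$. This proves freeness and the assertion about base change.

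The sequence \eqref{limit} is exact because it is an inverse limit of short exact sequences with surjective transition maps. Its arrows and its projections to level $r$ do not depend on the chosen bases. They are equivariant for $\Gamma$ and $\HH^*$ because $\rho_*$ and the arrows of \eqref{hodge} are.
\end{proof}

\appendix
\numberwithin{equation}{section}

\section{The de Rham lattice}\label{lattices}

Let $R$ be a discrete valuation ring of mixed characteristic. Consider normal, proper, flat, local complete intersection $R$-curves $\X$ with smooth geometrically connected generic fiber and geometrically reduced special fiber. By \cite[Propositions 5.7--5.8]{CaisLat}, the complex $\OO\to\omega$ yields an exact sequence of finite free $R$-modules
\[
0\to H^0(\X,\omega)\to H^1(\X/R)\to H^1(\X,\OO)\to0,
\]
and $H^1(\X,\omega)\simeq R$. The sequence is a lattice in the Hodge filtration of the generic fiber and is self-dual under cup product. Finite morphisms induce mutually adjoint pullback and trace maps on it, which agree with the usual ones on the generic fiber.

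The objects of \S\ref{results} are defined by applying this to $\X_r$, to its base changes, and to the Katz--Mazur models of the Hecke correspondences (for the model of $U_p$, see \cite[\S7.9]{KM} and \cite[\S\S7--8]{Ulmer}). The group $\Gamma$ acts because $\X_r$ is the normalization of the projective $j$-line over $\Z_p$ in $X_1(Np^r)\otimes\Q_p(\mu_{p^r})$. Relations among these operators can be checked on generic fibers, where they are classical. In particular, since $r\ge1$, the map $\rho^*$ commutes with the Hecke operators and $\rho_*$ with their adjoints.

We use two facts about reduction. First, $H^0(\X_r,\omega)\otimes_{R_r}\F_p=H^0(\Xb_r,\omega)$, because $H^1(\X_r,\omega)$ is torsion-free. Second, let $f$ be one of $\rho,\sigma,\pi_1,\pi_2$. Its source and target are flat with reduced special fibers. After removing finitely many closed points from the target, together with their preimages, $f$ becomes a finite flat map of smooth relative curves. For such maps, degree, pullback and trace commute with base change \cite[\S16]{Kunz}. Thus $f^*$ and $f_*$ reduce to the operations of \S\ref{cartier}(a), and $\pi_2$ has degree $p$ over every component of $\Xb_r$.

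\section{Katz--Mazur models}\label{models}

Fix compatible primitive $p^r$-th roots of unity $\zeta_r$. The scheme $\X_r$ is the compactified moduli scheme over $R_r$ of tuples $(\phi\colon E\to E',P,Q;\alpha)$. Here $\phi$ is a cyclic $p^r$-isogeny of elliptic curves, $P$ and $Q$ are Drinfeld generators of $\ker\phi$ and $\ker\phi^t$ with pairing $\zeta_r$, and $\alpha\colon\mu_N\hookrightarrow E$ is an embedding. The diamond operator $\langle u\rangle$, for $u\in\Z_p^\times$, replaces $(P,Q)$ by $(uP,u^{-1}Q)$. The operator $\langle v\rangle_N$ replaces $\alpha$ by $v\alpha$. We use the following facts from \cite{KM}.

\begin{enumerate}
\item The scheme $\X_r$ is regular, and projective and flat over $R_r$, with generic fiber $X_1(Np^r)$. Its special fiber is reduced and is smooth outside the supersingular points \cite[7.6.1, 10.9.1, 13.11.4]{KM}.

\item Let $\Ig_r$ be the compactified moduli curve over $\F_p$ of triples $(E,Q;\alpha)$, where $Q$ generates the kernel of the iterated Verschiebung $E^{(p^r)}\to E$. It is smooth and geometrically connected. Applying Verschiebung to $Q$ defines $\rho\colon\Ig_{r+1}\to\Ig_r$. For $1\le s\le r$, the cover $\Ig_r\to\Ig_s$ is Galois with group $\Delta_s/\Delta_r$ and \'etale outside the supersingular points \cite[12.6.1, 12.7.2]{KM}.

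\item At an ordinary point of $\Xb_r$, the standard factorization of $\phi$ into $p$-isogenies consists of Frobenius maps followed by \'etale maps. There is exactly one component on which $\phi$ is purely inseparable. It is $\Ig_r$, embedded by $(E,Q;\alpha)\mapsto(F_E^r,0,Q;\alpha)$ \cite[13.11.2--13.11.4]{KM}.
\end{enumerate}

At level $r+1$, write $E_0\to\dots\to E_{r+1}$ for the standard factorization of $\phi$ \cite[\S6.7]{KM}, and $\phi_{i,j}\colon E_i\to E_j$ for the partial composites and their duals. The degeneracy maps $\rho,\sigma\colon\X_{r+1}\to\X_r\otimes_{R_r}R_{r+1}$, and the Atkin--Lehner automorphism $w$ at any level, are given by
\begin{equation}\label{maps}
\begin{aligned}
\rho(\phi,P,Q;\alpha)&=(\phi_{0,r},\ pP,\ \phi_{r+1,r}Q;\ \alpha),\\
\sigma(\phi,P,Q;\alpha)&=(\phi_{1,r+1},\ \phi_{0,1}P,\ pQ;\ p^{-1}\phi_{0,1}\alpha),\\
w(\phi,P,Q;\alpha)&=(\phi^t,\ -Q,\ P;\ \phi\alpha);
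\end{aligned}
\end{equation}
compare \cite[\S11.3]{KM}. The factor $p^{-1}$ makes $\sigma$ the map $\tau\mapsto p\tau$. Omitting it would change $U_p$ by a diamond operator, and would not change $e$ or $e^*$. The maps $\rho$ and $\sigma$ commute with all diamond operators, and $w$ commutes with $\langle v\rangle_N$. Substitution in \eqref{maps} gives
\begin{equation}\label{wrel}
\sigma w=w\rho,\qquad\rho w=\langle p\rangle_N\,w\sigma,\qquad w\langle u\rangle=\langle u^{-1}\rangle w .
\end{equation}

All three maps extend to finite maps over the cusps. For $\rho$, this holds because it is a map over the $j$-line. The map $w$ extends on the generic fiber, so it is an automorphism of the complement of finitely many closed points of the normal proper surface $\X_r$. Zariski's main theorem, applied to its graph, extends it to $\X_r$. Finally, $\sigma=w\rho w^{-1}$.

\begin{thebibliography}{MW86}

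\bibitem[BP22]{BP}
G.~Boxer and V.~Pilloni, \emph{Higher Hida and Coleman theories on the modular curve}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022), Art.~16.

\bibitem[Cai09]{CaisLat}
B.~Cais, \emph{Canonical integral structures on the de Rham cohomology of curves}, Ann. Inst. Fourier \textbf{59} (2009), 2255--2300.

\bibitem[Cai18]{Cais}
B.~Cais, \emph{The geometry of Hida families I: $\Lambda$-adic de Rham cohomology}, Math. Ann. \textbf{372} (2018), 781--844; arXiv:1407.5707.

\bibitem[Con00]{Conrad}
B.~Conrad, \emph{Grothendieck duality and base change}, Lecture Notes in Math. 1750, Springer, 2000.

\bibitem[Gro90]{Gross}
B.~H. Gross, \emph{A tameness criterion for Galois representations associated to modular forms (mod $p$)}, Duke Math. J. \textbf{61} (1990), 445--517.

\bibitem[Hid86]{Hida}
H.~Hida, \emph{Galois representations into $\mathrm{GL}_2(\Z_p[[X]])$ attached to ordinary cusp forms}, Invent. Math. \textbf{85} (1986), 545--613.

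\bibitem[Hig54]{Hig}
D.~G. Higman, \emph{Modules with a group of operators}, Duke Math. J. \textbf{21} (1954), 369--376.

\bibitem[KM85]{KM}
N.~M. Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Stud. 108, Princeton Univ. Press, 1985.

\bibitem[Kun86]{Kunz}
E.~Kunz, \emph{K\"ahler differentials}, Vieweg, 1986.

\bibitem[MW86]{MW}
B.~Mazur and A.~Wiles, \emph{On $p$-adic analytic families of Galois representations}, Compositio Math. \textbf{59} (1986), 231--264.

\bibitem[Nak85]{Nak}
S.~Nakajima, \emph{Equivariant form of the Deuring--\v{S}afarevi\v{c} formula for Hasse--Witt invariants}, Math. Z. \textbf{190} (1985), 559--566.

\bibitem[Oht95]{Ohta}
M.~Ohta, \emph{On the $p$-adic Eichler--Shimura isomorphism for $\Lambda$-adic cusp forms}, J. Reine Angew. Math. \textbf{463} (1995), 49--98.

\bibitem[Ser58]{Serre}
J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'{\i}a algebraica, Mexico City, 1958, 24--53.

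\bibitem[Til87]{Til}
J.~Tilouine, \emph{Un sous-groupe $p$-divisible de la jacobienne de $X_1(Np^r)$ comme module sur l'alg\`ebre de Hecke}, Bull. Soc. Math. France \textbf{115} (1987), 329--360.

\bibitem[Ulm90]{Ulmer}
D.~L. Ulmer, \emph{On universal elliptic curves over Igusa curves}, Invent. Math. \textbf{99} (1990), 377--391.

\bibitem[Wak13]{Wake}
P.~Wake, \emph{The $\Lambda$-adic Eichler--Shimura isomorphism and $p$-adic \'etale cohomology}, preprint, arXiv:1303.0406.

\end{thebibliography}

\end{document}
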